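\documentclass[reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{quest}{Question}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\As}{As}
\DeclareMathOperator{\Eis}{Eis}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\vol}{vol}
\newcommand{\A}{\mathbb{A}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\oo}{\mathfrak{o}}
\newcommand{\dx}{\,d^{\times}}
\newcommand{\ov}{\overline}
\newcommand{\half}{\tfrac12}
\newcommand{\vt}{\vartheta}

\begin{document}

\title[Triple Bessel integrals]{Triple Bessel integrals and the spectral decomposition of shifted convolution sums}
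\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We remove the principal series hypothesis from the Blomer--Jana--Nelson formulae for shifted convolution sums and for the second moment of $\GL(2)$ $L$-functions. Over every local field of characteristic zero, and in particular for three supercuspidal representations, the weight transform is read off from an absolutely convergent integral of three Bessel functions, and it is unitary. Central characters are arbitrary, and the pair of cusp forms may be replaced by a cusp form over a quadratic extension.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Exact formulae for shifted convolution sums}
Many problems about $L$-functions reduce to correlations of Hecke eigenvalues, and the most precise information on such correlations comes from exact spectral identities. The model is Motohashi's formula for the additive divisor problem \cite{Mo1}, which underlies his formula for the fourth moment of the zeta function \cite{Mo2}. Holomorphic cusp forms can be treated with Poincar\'e series \cite{Go}. For general cusp forms, Blomer and Harcos \cite{BH} found an exact decomposition with an inexplicit spectral weight. The weight was computed by Blomer, Jana and Nelson \cite{BJN}. For Hecke--Maa{\ss} forms $f,g$ of level one, their identity reads
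\[
\sum_{n\ge1}\lambda_f(n)\lambda_g(n+b)V\Big(\frac nb\Big)=b^{1/2}\sum_j\frac{\lambda_j(b)\,c_j}{L(1,u_j,\Ad)}\widetilde V(t_j)+\cdots,
\]
where $u_j$ runs over Maa{\ss} forms, $|c_j|^2=L(\half,f\otimes g\otimes u_j)$, and $V\mapsto\widetilde V$ is given in terms of $\gamma$-factors. See \cite{Wan} for an application to subconvexity.

The results of \cite{BJN} hold over any number field for cuspidal representations $\pi_1,\pi_2$ of $\PGL_2$, \emph{provided that every local component of $\pi_2$ is a principal series representation}. This is needed even to define the weight, which is a Rankin--Selberg integral. In \cite[Remark 1.2]{BJN} the authors indicate how to include the real discrete series. They leave open the case of two supercuspidal components, for want of an explicit invariant trilinear form on three supercuspidal representations. Two questions remain.

\begin{quest}
What are the weight transform and its inverse when no principal series representation is present?
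\end{quest}

\begin{quest}
Do the explicit formulae for shifted convolution sums and for the second moment hold for every pair of cusp forms on $\GL_2$?
\end{quest}

We answer both. The transform has a kernel $K_\pi(t)$, and although we have no direct construction of it, the product of two of its values can be computed for all types of representations at once. For trivial central characters,
\begin{equation}\label{sample}
K_\pi(t)\ov{K_\pi(t')}=\int_{F^\times}j_{\pi_1}(utt')\,j_{\pi_2}\big(u(1-t)(1-t')\big)\,\ov{j_\pi(u)}\,\frac{du}{|u|^2},
\end{equation}
where $j$ denotes the Bessel function of a representation. This determines $K_\pi$ up to a constant of modulus one, which is exactly the ambiguity already present in $c_j$.

The argument never separates $\pi_1$ from $\pi_2$. It therefore applies equally to one representation of $\GL_2$ over a quadratic extension, and we treat the two situations together.

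\subsection{Local integral transforms}\label{introlocal}
Let $F$ be a local field of characteristic zero, $\psi$ a nontrivial additive character, and $G=\GL_2(F)$, with centre $Z$. Let $E$ be $F\times F$ (the \emph{split case}) or a quadratic field extension of $F$. Let $\Pi$ and $\pi$ be generic irreducible unitary representations of $\GL_2(E)$ and $G$, with central characters $\Omega$ and $\omega=\Omega|_{F^\times}$. We identify them with the smooth vectors in their Kirillov models for $\psi\circ\Tr$ and $\psi$. Thus
\[
C_c^\infty(E^\times)\subseteq\Pi\subseteq L^2(E^\times),\qquad C_c^\infty(F^\times)\subseteq\pi\subseteq L^2(F^\times).
\]
Measures are fixed in \S\ref{notation}.

For $\vt>0$, we call $\pi$ \emph{$\vt$-tempered} if it is square-integrable or induced from characters with $|\Re(\mu_i)|<\vt$; the strict inequality saves an $\varepsilon$ later. In the split case let $\Pi=\pi_1\boxtimes\pi_2$, where $\pi_i$ is $\vt_i$-tempered. In the field case let $\Pi$ be $\vt_1$-tempered and put $\vt_2=\vt_1$. As in \cite[Theorem 1]{BJN}, we assume that $\pi$ is $\vt$-tempered and
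\begin{equation}\label{hyp}
\Theta+\vt<\half,\qquad\Theta:=\vt_1+\vt_2.
\end{equation}
For components of automorphic representations one may take $\vt_1=\vt_2=\vt=1/8$ by \cite{BB}, so this is no restriction globally.

The Bessel function of $\pi$ is the inverse Mellin transform
\begin{equation}\label{defj}
j_\pi(u)=\int_{\Re(\chi)=0}\gamma(\half,\pi\otimes\chi,\psi)\,\chi(u)\,d\chi,
\end{equation}
taken in the sense of distributions. It is a continuous function on $F^\times$. We define $j_\Pi$ on $E^\times$ in the same way, so that $j_\Pi=j_{\pi_1}\otimes j_{\pi_2}$ in the split case. Let
\[
X=\{t\in E^\times:\Tr t=1\},
\]
with the measure for which $d^\times(bt)=d^\times b\dx t$, $b\in F^\times$. In the split case $X$ consists of the points $(t,1-t)$, and the measure is $dt/|t(1-t)|$. For $t,t'\in X$ put
\begin{equation}\label{defKK}
\K_\pi(t,t')=\Omega(t')\int_{F^\times}j_\Pi(utt')\,\ov{j_\pi(u)}\,\frac{d^\times u}{|u|}.
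\end{equation}

\begin{theorem}\label{thm1}
Assume \eqref{hyp}.
\begin{enumerate}
\item The integral \eqref{defKK} converges absolutely, and
\[
\K_\pi(t,t')=K_\pi(t)\ov{K_\pi(t')}
\]
for a continuous function $K_\pi$ on $X$. Thus either $K_\pi=0$, or one can take
\begin{equation}\label{defK}
K_\pi(t)=\K_\pi(t,t_0)\big/\sqrt{\K_\pi(t_0,t_0)}
\end{equation}
for any $t_0$ at which the denominator is non-zero.
\item For all $h\in\Pi$ and $b\in F^\times$, the integral
\begin{equation}\label{hvee}
h^\vee(\pi,b):=\int_XK_\pi(t)\,h(bt)\dx t
\end{equation}
converges absolutely. The map $T_\pi:h\mapsto h^\vee(\pi,\cdot)$ is a continuous $G$-equivariant map $\Pi\to\pi$, and for $h,h'\in\Pi$ and $v,v'\in\pi$,
\begin{equation}\label{ichinolocal}
\int_{Z\backslash G}\langle\Pi(g)h,h'\rangle\ov{\langle\pi(g)v,v'\rangle}\,dg=\langle T_\pi h,v\rangle\ov{\langle T_\pi h',v'\rangle}.
\end{equation}
\end{enumerate}
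\end{theorem}

In the setting of \cite{BJN} with $\pi_2$ tempered, \eqref{ichinolocal} and \cite[Corollary 3.4]{BJN} show that $h^\vee$ is the weight defined there, up to a constant of modulus one and a change of sign in the second variable of $h$.

For moments of $L$-functions one integrates over the shift. For a character $\chi$ of $F^\times$ with $\Re(\chi)>-\half+\vt$, put
\begin{equation}\label{hsharp}
\begin{split}
H(t,\chi)&:=\int_{F^\times}h(bt)\chi(b)\dx b,\\
h^\sharp(\pi,\chi)&:=\int_{F^\times}h^\vee(\pi,b)\chi(b)\dx b=\int_XK_\pi(t)H(t,\chi)\dx t.
\end{split}
\end{equation}
The double integral converges absolutely by \eqref{majorant} below. Let $\widehat G_\omega$ be the set of tempered representations with central character $\omega$, with Plancherel measure $d\pi$.

\begin{theorem}\label{thm2}
Assume $\Theta<\half$.
\begin{enumerate}
\item For $h\in\Pi$, $b\in F^\times$, $t\in X$ and $\Re(\chi)>-\half$, we have the absolutely convergent inversion formulae
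\[
h(bt)=\int_{\widehat G_\omega}h^\vee(\pi,b)\ov{K_\pi(t)}\,d\pi,\qquad H(t,\chi)=\int_{\widehat G_\omega}h^\sharp(\pi,\chi)\ov{K_\pi(t)}\,d\pi.
\]
\item For $V\in C_c^\infty(X)$ let $V^\vee(\pi)=\int_XK_\pi(t)V(t)\dx t$. Then $V\mapsto V^\vee$ extends to a unitary map from $L^2(X)$ onto $L^2(\{\pi\in\widehat G_\omega:K_\pi\ne0\},d\pi)$.
\end{enumerate}
\end{theorem}

The constant $\half$ cannot be increased, since a tensor product of complementary series whose exponents have sum greater than $\half$ has a non-tempered direct summand \cite{Re}.

\begin{remark}
For $F=\mathbb R$ in the split case, $K_\pi$ is a Clebsch--Gordan coefficient in the parabolic basis. These were computed by Basu and Wolf \cite{BW}, and \eqref{sample} is an analogue of Bailey's evaluation of a triple Bessel integral as a product of two hypergeometric functions \cite{Ba}. The integral in \eqref{ichinolocal} is Ichino's \cite{Ic}. Its use as a normalization follows \cite{MV} (see also \cite{VW}), and its role as a Plancherel density is due to Sakellaridis and Venkatesh \cite[\S6.2]{SV}. When two of the representations are dihedral for the same field, Cai, Fan and Jiang \cite{CFJ} relate it to toric periods. What we add is the pointwise kernel for all representations.
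\end{remark}

\subsection{Global spectral decomposition}
Now let $F$ be a number field and let $E$ be $F\times F$ or a quadratic extension. Fix a nontrivial character $\psi$ of $\A/F$ and an element $\delta\in E^\times$ of trace zero, with $\delta=(1,-1)$ in the split case. Let $\Pi$ be \emph{any} unitary cuspidal representation of $\GL_2(\A_E)$, and let $\omega$ be the restriction of its central character to $\A^\times$. We write $\As\Pi$ for the Asai lift. In the split case, $\Pi$ is a pair $\pi_1,\pi_2$ of cuspidal representations and $\As\Pi=\pi_1\otimes\pi_2$.

Let $S$ be a finite set of places of $F$, containing the archimedean ones, outside which $\psi$, $E$, $\Pi$ are unramified and $\delta$ is a unit. Let $W_\Pi^{(S)}(\nu)$ be the product over $\p\notin S$ of the normalized spherical Whittaker functions at $\mathrm{diag}(\nu,1)$; this is a Hecke eigenvalue divided by the square root of a norm. Let $\mathcal A_S$ be the set of cuspidal and unitary Eisenstein representations of $\GL_2(\A)$ with central character $\omega$ that are unramified outside $S$. Its measure $d\pi$ (see \S\ref{spectral}) gives mass $\half$ to each cuspidal representation, as in \cite{BJN}. For a smooth vector $h\in\Pi_S$, we define $h^\vee$ and $h^\sharp$ by \eqref{hvee} and \eqref{hsharp} with the kernel $\prod_{\p\in S}K_{\pi_\p}$. Every $h\in C_c^\infty(E_S^\times)$ is allowed. An asterisk denotes a leading Laurent coefficient.

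\begin{theorem}\label{thm3}
There are constants $c_\pi$, $\pi\in\mathcal A_S$, with
\begin{equation}\label{cpi}
|c_\pi|=\frac{|L^{(S)}(\half,\As\Pi\otimes\bar\pi)|^{1/2}}{L^{(S),*}(1,\pi,\Ad)}
\end{equation}
such that for all $b\in F^\times$ and $h\in\Pi_S$,
\[
\sum_{\substack{\nu\in E^\times\\ \Tr\nu=b}}W_\Pi^{(S)}(\nu)\,h(\nu)=\int_{\mathcal A_S}c_\pi\,W_\pi^{(S)}(b)\,h^\vee(\pi,b)\,d\pi.
\]
Both sides converge absolutely.
\end{theorem}

For $\Pi=\pi_1\boxtimes\bar\pi_2$ and $\nu=(n_1,-n_2)$, this is \cite[Theorem 3]{BJN} without the principal series hypothesis, without the restriction on central characters, and without the temperedness assumed there for \eqref{cpi}. Taking new vectors at the finite places of $S$, one obtains a formula for $\sum_n\lambda_f(n+b)\ov{\lambda_g(n)}V(n)$ for any two newforms, of any level, weight and character. For $E=\mathbb Q(\sqrt D)$ one obtains sums of Hecke eigenvalues at $n+\sqrt D$. If $\Pi$ is a base change, these are essentially the sums of $\lambda_f(n^2-D)$ studied by other means in \cite{TT}.

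Let $\chi$ be a unitary Hecke character of $F$, unramified outside $S$. The unitary Hecke characters of $E$ that restrict to $\chi$ form a coset of the dual of $\A_E^\times/E^\times\A^\times$. We give it the measure $d\eta$ dual to the Tamagawa measure, and let $\mathcal X_S(\chi)$ be the subset of characters unramified outside $S$. Put $\tilde h(\eta)=\int_{E_S^\times}h(y)\eta(y)\dx y$.

\begin{theorem}\label{thm4}
For all $h\in\Pi_S$, with the same constants $c_\pi$,
\begin{multline*}
\frac{\zeta_F^{(S),*}(1)}{\zeta_E^{(S),*}(1)}\int_{\mathcal X_S(\chi)}L^{(S)}(\half,\Pi\otimes\eta)\,\tilde h(\eta)\,d\eta\\
=M(h,\chi)+M(\Pi(w)h,\omega^{-1}\chi^{-1})+\int_{\mathcal A_S}c_\pi\,L^{(S)}(\half,\pi\otimes\chi)\,h^\sharp(\pi,\chi)\,d\pi,
\end{multline*}
where $w=\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)$ and
\[
M(h,\chi)=\frac{L^{(S)}(1,\As\Pi\otimes\chi)}{L^{(S)}(2,\omega\chi^2)}\int_{F_S^\times}h(\delta z)\chi(z)\dx z.
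\]
Any poles of the two main terms on $\Re(\chi)=0$ cancel, and their sum is then defined by continuity.
\end{theorem}

In the split case the left side is a second moment, and we obtain \cite[Theorem 4]{BJN} for every pair of cusp forms. In the field case it is a first moment over anticyclotomic twists. Non-split Motohashi formulae are also the subject of \cite{Ya}, with which we have not compared ours.

\subsection{The supercuspidal case}
Let $F$ again be local, now non-archimedean with ring of integers $\oo$, maximal ideal $\p=\varpi\oo$ and residue field of any size $q$. Let $\psi$ be unramified and let $\pi$ be supercuspidal, with conductor exponent $c(\pi)$. Then \eqref{defj} is a finite sum of root numbers,
\begin{equation}\label{jsc}
j_\pi(u)=\frac1{1-q^{-1}}\sum_{\substack{\chi(\varpi)=1\\ q^{c(\pi\otimes\chi)}=|u|}}\varepsilon(\half,\pi\otimes\chi,\psi)\,\chi(u),
\end{equation}
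which is empty for $|u|<q^2$. The transform is given by a finite sum as well.

\begin{theorem}\label{thm5}
Let $\pi$ be supercuspidal and $\Theta<\half$.
\begin{enumerate}
\item The kernel $K_\pi$ is locally constant, and it is non-zero if and only if $\Hom_G(\Pi,\pi)\neq0$. If $\Pi$ is also supercuspidal, then $K_\pi$ has compact support.
\item For $V,V'\in C_c^\infty(X)$ and every sufficiently large integer $m$,
\begin{multline*}
V^\vee(\pi)\ov{V'^\vee(\pi)}=q^{-m}\langle V,V'\rangle\\
+\int_{q^2\le|u|<q^{2m}}\ov{j_\pi(u)}\int_X\int_X\Omega(t')j_\Pi(utt')V(t)\ov{V'(t')}\dx t\dx t'\,\frac{d^\times u}{|u|}.
\end{multline*}
\end{enumerate}
\end{theorem}

The admissible $m$ are specified in \S\ref{explicit}. The non-vanishing of $\Hom_G(\Pi,\pi)$ is decided by a root number \cite{Pr1,PSP}; in the split case the condition is $\varepsilon(\half,\pi_1\otimes\pi_2\otimes\bar\pi)=1$. In the appendix we evaluate one kernel for three supercuspidal representations, which also checks the local constants.

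We do not determine the phase of $c_\pi$, which is also left open in \cite{BJN}. Nor do we know how to avoid the square root in \eqref{defK} in general, although \S\ref{explicit} does so when $\pi$ is a tempered principal series.

\section{Local results}

After the preliminaries in \S\ref{notation}--\ref{bessel}, we study Ichino's integral in \S\ref{trilinear}, where Proposition \ref{key} is the main computation. The remaining subsections contain the proofs of Theorems \ref{thm1}, \ref{thm2} and \ref{thm5}.

\subsection{Notation and measures}\label{notation}
We keep the setting of \S\ref{introlocal}. Write
\[
n(x)=\begin{pmatrix}1&x\\&1\end{pmatrix},\quad n'(x)=\begin{pmatrix}1&\\x&1\end{pmatrix},\quad a(y)=\begin{pmatrix}y&\\&1\end{pmatrix},\quad w=\begin{pmatrix}&1\\-1&\end{pmatrix},
\]
and let $\mathbf K$ be the standard maximal compact subgroup of $G$. We have
\begin{equation}\label{bruhat}
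wn(x)=-x\cdot n(-1/x)\,a(x^{-2})\,n'(1/x)\qquad(x\ne0).
\end{equation}
Let $|\cdot|$ be the normalized absolute value of $F$ and $|y|_E=|N_{E/F}y|$. For $y\in E$, let $|y_1|,|y_2|$ be the absolute values of its components in the split case, and let both be $|y|_E^{1/2}$ in the field case. Put $\|y\|=\max(|y_1|,|y_2|)$, so that $\|t\|\gg1$ on $X$.

The additive measures on $F$ and $E$ are self-dual for $\psi$ and $\psi\circ\Tr$. The multiplicative measures are $dy/|y|$ and $dy/|y|_E$, and $d\chi$ is the dual measure. Each line $\Tr y=b$ carries the quotient measure $dy/db$. For $b=1$ we call it $dt$, and then $d^\times t=dt/|t|_E$. Fix $\delta\in E^\times$ of trace zero. Since $\Tr\big((b/2+\delta u)(b'/2+\delta u')\big)=bb'/2+2\delta^2uu'$, the measure on the line $\{\delta u\}$ is $|\delta|_E^{1/2}du$.

On $Z\backslash G$ we use, as in \cite{BJN},
\begin{equation}\label{haar}
dg=dx\,dx'\,\frac{d^\times u}{|u|},\qquad g=n(x')a(u)wn(x).
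\end{equation}
In the non-archimedean case with $\psi$ unramified, $\PGL_2(\oo)$ has volume $1-q^{-2}$.

\subsection{Representations and models}
Let $\D$ be the generalized Laplacian of $G$ from \cite[\S2.3]{MV}, and let $\Xi$ be the Harish-Chandra function of $Z\backslash G$, which lies in $L^p$ for all $p>2$. We write $\mathcal S$ for a Sobolev norm of sufficiently high order; on $\pi$ this is $\|\D^dv\|$. We use the standard bounds \cite[\S\S2.5.1, 3.2.3]{MV}
\begin{equation}\label{whit}
\begin{split}
v(y)&\ll\mathcal S(v)\,|y|^{1/2-\vt}(1+|y|)^{-A},\\
h(y)&\ll\mathcal S(h)\,|y_1|^{1/2-\vt_1}|y_2|^{1/2-\vt_2}(1+\|y\|)^{-A}
\end{split}
\end{equation}
for any $A$, and, for $g\in G$,
\begin{equation}\label{coeff}
\begin{split}
\langle\pi(g)v,v'\rangle&\ll\mathcal S(v)\mathcal S(v')\,\Xi(g)^{1-2\vt},\\
\langle\Pi(g)h,h'\rangle&\ll\mathcal S(h)\mathcal S(h')\,\Xi(g)^{2-2\Theta}.
\end{split}
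\end{equation}
In the field case, the last bound uses that the Harish-Chandra function of $\PGL_2(E)$ is $O(\Xi^2)$ on $G$. The first bound in \eqref{whit} is uniform in tempered $\pi$. Since $\Theta<\half$, the function $g\mapsto\langle\Pi(g)h,h'\rangle$ lies in the Harish-Chandra Schwartz space of $G$ with central character $\omega$.

Let $\I(\mu)$ be the normalized induction of $(\mu,\omega\mu^{-1})$ and put $\mu^*=\bar\mu^{-1}$. The invariant pairing between $\I(\mu)$ and $\I(\mu^*)$ is
\[
(f',f)=\int_Ff'(wn(x))\ov{f(wn(x))}\,dx=\int_{\mathbf K}f'(k)\ov{f(k)}\,dk.
\]
This normalizes $dk$, and $dg=dx\,dk\dx y/|y|$ for $g=n(x)a(y)k$. For unitary $\mu$, the Jacquet integral
\begin{equation}\label{jacquet}
W_f(b)=(\omega\mu^{-1})(b)\,|b|^{1/2}\int_Ff(wn(x))\psi(-bx)\,dx
\end{equation}
is an isometry from $\I(\mu)$ onto its Kirillov model.

\subsection{Bessel functions}\label{bessel}
The first part of the next lemma is well known \cite{So,CPS,Qi}. We include the argument in our normalization.

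\begin{lemma}\label{lemj}
\textup{(1)} The distribution \eqref{defj} is a continuous function, locally constant if $F$ is non-archimedean. For $v\in C_c^\infty(F^\times)$,
\begin{equation}\label{kernelw}
(\pi(w)v)(z)=\omega(z)\int_{F^\times}j_\pi(zy)v(y)\dx y.
\end{equation}
Moreover $j_\pi(u)\ll m_\vt(|u|)$, where $m_\vt(r)=r^{1/2-\vt}$ for $r\le1$ and $m_\vt(r)=r^{1/4}$ for $r\ge1$.

\textup{(2)} For fixed $\frac14<\sigma<\frac12$, the integral $\int_{F^\times}|j_\pi(u)|^2|u|^{-2\sigma}\dx u$ is bounded uniformly in tempered $\pi$.
\end{lemma}

\begin{proof}
(1) The local functional equation \cite{JL} states that
\[
\int_{F^\times}(\pi(w)v)(y)\,(\omega\chi)^{-1}(y)\dx y=\gamma(\half,\pi\otimes\chi)\int_{F^\times}v(y)\chi(y)\dx y.
\]
Mellin inversion gives \eqref{kernelw}. For archimedean $F$, the function $|u|^{-1/2}j_\pi(u)$ is a unitary character times one of the classical Bessel kernels listed in \cite[\S18]{Qi}. The bounds follow from their expansions at $0$ and $\infty$.

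Let $F$ be non-archimedean. For bounded $|u|$, only finitely many components of the character group contribute to \eqref{defj}. This gives local constancy, and a shift to $\Re(\chi)=\half-\vt$ gives the bound for $|u|\le1$. Any single component contributes zero once $|u|$ is large. On all but finitely many components, $\gamma(\half,\pi\otimes\chi)=\gamma(\half,\omega\chi)\gamma(\half,\chi)$ by \cite[Proposition 3.8]{JL}. Hence for large $|u|$,
\begin{equation}\label{stable}
j_\pi(u)=j_{\omega\boxplus1}(u)=|u|^{1/2}\int_{|x|^2=|u|}\omega^{-1}(x)\psi(x+u/x)\dx x.
\end{equation}
Average over $x\mapsto x(1+z)$, with $|z|$ at most a small multiple of $|u|^{-1/4}$. This restricts the integral to $|x^2/u-1|\ll|u|^{-1/4}$, a set of measure $O(|u|^{-1/4})$.

(2) By a contour shift and Parseval's identity, the integral equals
\[
\int_{\Re(\chi)=\sigma}|\gamma(\half,\pi\otimes\chi)|^2\,d\chi\ll\int_{\Re(\chi)=0}C(\pi\otimes\chi)^{-2\sigma}\,d\chi,
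\]
where $C$ is the analytic conductor. We have $C(\pi\otimes\chi)\gg C(\mu_1\chi)C(\mu_2\chi)$ for suitable unitary $\mu_1,\mu_2$. For the principal series take the inducing characters, and for the discrete series take $\mu_1=\mu_2$ such that $\pi\otimes\mu_1^{-1}$ has minimal conductor. By Cauchy--Schwarz the integral is $\ll\int C(\chi)^{-4\sigma}d\chi$, which is finite.
\end{proof}

Applied to $\Pi$, the lemma gives $j_\Pi(y)\ll m_{\vt_1}(|y_1|)\,m_{\vt_2}(|y_2|)$.

\begin{lemma}\label{lemK}
The integral \eqref{defKK} converges absolutely to a continuous function, and
\begin{equation}\label{Kbound}
|\K_\pi(t,t)|^{1/2}\ll|t_1|^{1/2-\vt_1}|t_2|^{1/2-\vt_2}\|t\|^{\Theta+\vt-1/2}.
\end{equation}
For $t$ in a compact subset of $X$, $\K_\pi(t,t)$ is bounded uniformly in $\pi\in\widehat G_\omega$.
\end{lemma}

\begin{proof}
Locally uniformly in $t,t'$, the integrand with respect to $d^\times u$ is $O(|u|^{1/2-\Theta-\vt})$ near $0$ and $O(|u|^{-1/4})$ near $\infty$. This proves the first claim.

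Put $(r_1,r_2,r_3)=(|t_1|,|t_2|,1)$, $\vt_3=\vt$ and $R=\|t\|$. As $\Tr t=1$, the two largest $r_k$ are comparable to $R$. Let $r_i$ be the smallest and $\rho=r_i/R$. We rescale $|u|$ by $R^{-2}$ and split the range at $1$ and $\rho^{-2}$. This gives
\begin{align*}
\K_\pi(t,t)&\ll\int_{F^\times}\prod_{k=1}^3m_{\vt_k}(|u|r_k^2)\frac{d^\times u}{|u|}\\
&\ll R^2\rho^{1-2\vt_i}\Big(\int_0^1s^{\frac12-\Theta-\vt}\frac{ds}s+\int_1^\infty s^{-\vt_i}\frac{ds}s\Big)+R^2\rho^{\frac12}\int_{\rho^{-2}}^\infty s^{-\frac14}\frac{ds}s.
\end{align*}
The right side is $\ll R^2\rho^{1-2\vt_i}\asymp R^2\prod_k(r_k/R)^{1-2\vt_k}$, which is \eqref{Kbound}.

For the last claim choose $\max(\frac14,\Theta)<\sigma<\frac12$. Then $\int|j_\Pi(ut^2)|^2|u|^{2\sigma-2}\dx u$ is locally bounded in $t$. Apply Cauchy--Schwarz and Lemma \ref{lemj}(2).
\end{proof}

\subsection{Trilinear forms}\label{trilinear}
Let $I(h,v;h',v')$ be the left side of \eqref{ichinolocal}. By \eqref{coeff} and \eqref{hyp}, it converges absolutely and is continuous in all four vectors. For $\Re(\mu)<\half-\Theta$ define
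\[
R_\mu h(g)=\int_{F^\times}(\Pi(g)h)(\delta u)\,\mu^{-1}(u)\,|\delta u|_E^{-1/4}\dx u.
\]
This converges by \eqref{whit} and gives a $G$-map $\Pi\to\I(\mu)$. It is non-zero because $\Pi$ contains $C_c^\infty(E^\times)$. The next lemma and its proof are adapted from \cite[Lemma 3.4.2]{MV}; compare \cite[Lemma 3.3]{BJN} and \cite{CC}.

\begin{lemma}\label{RS}
For $|\Re(\mu)|<\vt$, $f\in\I(\mu^*)$ and $f'\in\I(\mu)$,
\[
\int_{Z\backslash G}\langle\Pi(g)h,h'\rangle\,(f',gf)\,dg=(R_\mu h,f)\,(f',R_{\mu^*}h').
\]
\end{lemma}

\begin{proof}
Insert $(f',gf)=\int_{\mathbf K}f'(k')\ov{f(k'g)}\,dk'$. The double integral converges absolutely, because $\int_{\mathbf K}|f(k'g)|\,dk'\ll\Xi(g)^{1-2\vt}$. Writing $k'g=n(x)a(y)k$, we obtain
\[
\int_{\mathbf K}\int_{\mathbf K}f'(k')\ov{f(k)}\int_{F^\times}\frac{\mu^{-1}(y)}{|y|^{1/2}}\int_F\langle\Pi(n(x)a(y)k)h,\Pi(k')h'\rangle\,dx\dx y\,dk\,dk'.
\]
For $h_1,h_2\in\Pi$, the function $x\mapsto\langle\Pi(n(x))h_1,h_2\rangle$ is integrable by \eqref{coeff}. It is the Fourier transform of the function that sends $b$ to the integral of $h_1\bar h_2|\cdot|_E^{-1}$ over the line of trace $b$. By \eqref{whit}, H\"older's inequality and $2\Theta<1$, these integrands are bounded in $L^p$ for some $p>1$ and decay rapidly, uniformly in $b$. So that function of $b$ is continuous, and Fourier inversion at $b=0$ gives
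\[
\int_F\langle\Pi(n(x))h_1,h_2\rangle\,dx=\int_{F^\times}h_1(\delta u)\ov{h_2(\delta u)}\,|\delta u|_E^{-1/2}\dx u.
\]
After the substitution $y\mapsto y/u$, the integrals over $y$ and $u$ separate and equal $R_\mu h(k)\ov{R_{\mu^*}h'(k')}$.
\end{proof}

\begin{lemma}\label{factor}
There is a continuous $G$-map $T:\Pi\to\pi$ such that
\[
I(h,v;h',v')=\langle Th,v\rangle\ov{\langle Th',v'\rangle}.
\]
In the split case, $\langle T(h_1\otimes h_2),v\rangle$ is $L^2$-continuous in each of $h_1,h_2,v$ when the other two are fixed.
\end{lemma}

\begin{proof}
The space of continuous $G$-invariant functionals on $\Pi\otimes\bar\pi$ has dimension at most one \cite{Pr1,Pr2,Lo}. Since $I$ is Hermitian and invariant in $(h,v)$, we have $I=\pm\,\ell\otimes\bar\ell$ for such a functional $\ell$. We claim that the sign is positive. For tempered principal series this follows from Lemma \ref{RS}.

A complementary series representation belongs to a family $\I(\mu_0|\cdot|^s)$ with $\mu_0^2=\omega$ and $0\le s<\vt$. The inner product is $(f',M_sf)$, where $M_s$ is a normalized intertwining operator. It is invertible, it is continuous in $s$ on each $\mathbf K$-type, and $M_0=1$. By Lemma \ref{RS}, the form $I$ is non-zero for every $s$. Its values on $\mathbf K$-finite flat sections are continuous in $s$. Hence its sign is locally constant, and it is positive at $s=0$.

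Let $\pi$ be square-integrable of formal degree $d_\pi$, and let $\beta(g)=\langle\pi(g)v,v\rangle$ with $\|v\|=1$. Schur orthogonality gives $\beta(g)=d_\pi\int\beta(xg)\ov{\beta(x)}\,dx$, so
\[
I(h,v;h,v)=d_\pi\int_{Z\backslash G}\int_{Z\backslash G}\langle\Pi(y)h,\Pi(x)h\rangle\,\ov{\beta(y)}\beta(x)\,dx\,dy.
\]
This is a convolution of three Harish-Chandra Schwartz functions, and so converges absolutely. It is the limit of $d_\pi\|\int_C\ov{\beta(y)}\Pi(y)h\,dy\|^2$ over growing compact sets $C$, hence non-negative. The claim follows.

In the non-archimedean case, admissibility gives the remaining assertions. In the archimedean case we have $\ell(h,v)\ll\mathcal S(h)\|\D^dv\|$ for some $d$. Invariance gives
\[
\ell(h,v)=\ell(\D^dh,\D^{-d}v)\ll\mathcal S(\D^dh)\,\|v\|.
\]
So $\ell(h,v)=\langle Th,v\rangle$ for a continuous $G$-map $T$ into $L^2(F^\times)$, and such a map takes smooth vectors to smooth vectors. In the split case the same argument applies with $\pi_1$ or $\pi_2$ in the role of $\bar\pi$.
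\end{proof}

\begin{prop}\label{key}
Let $h,h'\in C_c^\infty(E^\times)$ and $v,v'\in C_c^\infty(F^\times)$. Define $V\in C_c^\infty(X)$ by $V(t)=\int_{F^\times}h(bt)\ov{v(b)}\dx b$, and $V'$ likewise. Then
\[
I(h,v;h',v')=\int_X\int_X\K_\pi(t,t')\,V(t)\ov{V'(t')}\dx t\dx t'.
\]
\end{prop}

\begin{proof}
Let $g=n(x')a(u)wn(x)$. By \eqref{kernelw},
\begin{align*}
\langle\Pi(g)h,h'\rangle&=\iint\psi(x\Tr y+x'\Tr y')\,\Omega(uy')j_\Pi(uyy')\,h(y)\ov{h'(y')}\dx y\dx y',\\
\langle\pi(g)v,v'\rangle&=\iint\psi(xb+x'b')\,\omega(ub')j_\pi(ubb')\,v(b)\ov{v'(b')}\,\frac{db\,db'}{|bb'|}.
\end{align*}
For fixed $u$, both are Fourier transforms in $(x,x')$ of bounded, compactly supported functions on $F^2$. As $I$ converges absolutely, we may integrate first over $x,x'$ in \eqref{haar}. Parseval's identity imposes $b=\Tr y$ and $b'=\Tr y'$. Writing $y=bt$ and $y'=b't'$, we find that $I(h,v;h',v')$ equals
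\begin{multline*}
\int_{F^\times}\int_{(F^\times\times X)^2}\Omega(t')\,j_\Pi(ubb'tt')\,\ov{j_\pi(ubb')}\\
\times h(bt)\ov{v(b)}\;\ov{h'(b't')}v'(b')\dx b\dx t\dx b'\dx t'\,\frac{d^\times u}{|ubb'|}.
\end{multline*}
The variables $b,t,b',t'$ range over compact sets, so the whole integral converges absolutely by Lemma \ref{lemK}. Move the $u$-integral inside and substitute $u\mapsto u/(bb')$.
\end{proof}

\subsection{Proof of Theorem \ref{thm1}}
(1) Every $V\in C_c^\infty(X)$ occurs in Proposition \ref{key}: take $h(bt)=v(b)V(t)$ with $\|v\|=1$. By Lemma \ref{factor}, the form with kernel $\K_\pi$ is therefore Hermitian, positive semi-definite and of rank at most one. Let the test functions approach point masses. Since $\K_\pi$ is continuous, we get $\K_\pi(t,t)\ge0$, $\K_\pi(t',t)=\ov{\K_\pi(t,t')}$ and
\[
\K_\pi(t,t')\,\K_\pi(t_0,t_0)=\K_\pi(t,t_0)\,\ov{\K_\pi(t',t_0)}.
\]
If $\K_\pi$ vanishes on the diagonal, the case $t=t'$ shows that $\K_\pi=0$. Otherwise \eqref{defK} has the required property.

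(2) By \eqref{Kbound} and \eqref{whit},
\begin{equation}\label{majorant}
\begin{split}
\int_X|K_\pi(t)h(bt)|\dx t&\ll\mathcal S(h)\,|b|^{1-\Theta}\int_X\frac{|t_1|^{-2\vt_1}|t_2|^{-2\vt_2}\|t\|^{\Theta+\vt-1/2}}{(1+|b|\|t\|)^{A+1}}\,dt\\
&\ll\mathcal S(h)\,|b|^{1/2-\vt}(1+|b|)^{-A}.
\end{split}
\end{equation}
Here we used that $2\vt_i<1$, and that for large $\|t\|$ the numerator is comparable to $\|t\|^{\vt-\Theta-1/2}$, whose exponent exceeds $-1$. So \eqref{hvee} converges and is continuous in $b$, and
\[
\ell'(h,v):=\int_{F^\times}h^\vee(\pi,b)\ov{v(b)}\dx b
\]
is continuous in $h\in\Pi$. By Lemma \ref{factor} and Proposition \ref{key}, we can multiply $T$ by a constant of modulus one so that
\begin{equation}\label{agree}
\langle Th,v\rangle=\ell'(h,v)
\end{equation}
for all compactly supported $h$ and $v$. It remains to prove \eqref{agree} for all $h\in\Pi$ and $v\in C_c^\infty(F^\times)$, since then $T=T_\pi$.

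In the split case it suffices to take $h=h_1\otimes h_2$. Choose cutoffs $\rho_n\in C_c^\infty(F^\times)$ with $0\le\rho_n\le1$ and $\rho_n\to1$ pointwise. Apply \eqref{agree} to $\rho_nh_1\otimes\rho_mh_2$, and let first $m$ and then $n$ tend to infinity. The left side converges to $\langle Th,v\rangle$ by the separate $L^2$-continuity in Lemma \ref{factor}. The right side converges to $\ell'(h,v)$ by \eqref{majorant}.

In the field case choose $\rho\in C_c^\infty(F^\times)$ equal to $1$ on the support of $v$. Both sides of \eqref{agree} are invariant under the simultaneous action of $n(x)$. Integrating against the Fourier transform of $\rho$, we see that neither side changes when $h$ is replaced by $(\rho\circ\Tr)h$. This function vanishes near $0$. For non-archimedean $F$ it has compact support, and we are done. For $E=\mathbb C$ it is a Schwartz function. The Lie algebra acts on the Kirillov model by differential operators whose coefficients are Laurent polynomials in $y,\bar y$. So the function is the limit in $\Pi$ of its smooth truncations, and \eqref{agree} follows by continuity. \qed

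\subsection{Proof of Theorem \ref{thm2}}
For tempered $\pi$ we may take $\vt$ arbitrarily small. We make $K_\pi$ measurable in $\pi$ by choosing for $t_0$ the first admissible point of a fixed dense sequence in $X$. Harish-Chandra's Plancherel formula \cite{Wal,Wa} states that a Schwartz function $\beta$ with central character $\omega$ satisfies
\[
\beta(1)=\int_{\widehat G_\omega}\sum_{v}\int_{Z\backslash G}\beta(g)\ov{\langle\pi(g)v,v\rangle}\,dg\,d\pi,
\]
where $v$ runs over a $\mathbf K$-finite orthonormal basis. For $\beta(g)=\langle\Pi(g)h,h'\rangle$, this and \eqref{ichinolocal} give
\begin{equation}\label{planch}
\langle h,h'\rangle=\int_{\widehat G_\omega}\langle T_\pi h,T_\pi h'\rangle\,d\pi.
\end{equation}

(1) Let $\lambda_\pi$ be the least eigenvalue of $\D$ on $\pi$. The Plancherel measure has polynomial growth, so $\int\lambda_\pi^{-2N}d\pi<\infty$ for large $N$. Since $T_\pi$ commutes with $\D$, Cauchy--Schwarz and \eqref{planch} give
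\begin{equation}\label{decay}
\int_{\widehat G_\omega}\|\D^dT_\pi h\|\,d\pi\le\int_{\widehat G_\omega}\lambda_\pi^{-N}\|T_\pi\D^{d+N}h\|\,d\pi\ll\|\D^{d+N}h\|.
\end{equation}
By \eqref{whit} and the last part of Lemma \ref{lemK}, we have
\[
h^\vee(\pi,b)\ov{K_\pi(t)}\ll\|\D^dT_\pi h\|\,|b|^{1/2-\vt}(1+|b|)^{-A},
\]
locally uniformly in $t$. Hence $\int h^\vee(\pi,b)\ov{K_\pi(t)}\,d\pi$ converges absolutely to a continuous function of $(b,t)$. By \eqref{planch} and Fubini's theorem, it has the same inner product as $h(bt)$ with every $h'\in C_c^\infty(F^\times\times X)$. This proves the first formula. The same majorant allows us to integrate against $\chi(b)$, which proves the second.

(2) Let $Y=\{\pi\in\widehat G_\omega:K_\pi\ne0\}$. Taking $h(bt)=v(b)V(t)$ in \eqref{planch}, we see that $V\mapsto V^\vee$ extends to an isometry $U:L^2(X)\to L^2(Y)$. Moreover,
\[
1\otimes U:\ L^2(E^\times)=L^2(F^\times)\otimes L^2(X)\longrightarrow L^2(F^\times)\otimes L^2(Y)=\int_Y^\oplus\pi\,d\pi
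\]
is the $G$-map $h\mapsto(T_\pi h)_\pi$. The projection onto its image commutes with $G$. As $G$ is of type I and the direct integral has multiplicity one, this projection is multiplication by the indicator function of a measurable set $Y'$ \cite[\S8.6]{Di}. For almost every $\pi\in Y\setminus Y'$, we then have $V^\vee(\pi)=0$ for all $V$ in a countable dense subset of $C_c^\infty(X)$, which forces $K_\pi=0$. So $Y\setminus Y'$ is a null set and $U$ is onto. \qed

\subsection{Proof of Theorem \ref{thm5} and further explicit formulae}\label{explicit}

\begin{proof}[Proof of Theorem \ref{thm5}]
(1) The matrix coefficients of $\pi$ have compact support modulo $Z$. Hence
\[
h''=\int_{Z\backslash G}\ov{\langle\pi(g)v,v'\rangle}\,\Pi(g)h\,dg
\]
is a smooth vector of $\Pi$. Since $\langle h'',h'\rangle=I(h,v;h',v')$, Theorem \ref{thm1} gives
\[
h''(bt)=\langle T_\pi h,v\rangle\,v'(b)\,\ov{K_\pi(t)}.
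\]
If $K_\pi\ne0$, then $T_\pi\neq0$, and we can choose $h,v,v'$ so that $\ov{K_\pi}=h''|_X$. So $K_\pi$ is locally constant. If $\Pi$ is supercuspidal, then $\Pi=C_c^\infty(E^\times)$, and $K_\pi$ has compact support because $X$ is closed in $E^\times$. Conversely, let $0\ne T_0\in\Hom_G(\Pi,\pi)$. Schur orthogonality gives $T_0h''=d_\pi^{-1}\langle T_0h,v\rangle v'$. So $h''\ne0$ for suitable vectors, and $K_\pi\ne0$.

(2) Let $v=\mathbf 1_{\oo^\times}$, $h(bt)=v(b)V(t)$, $h'(bt)=v(b)V'(t)$ and $\kappa=\vol(\oo^\times)$. We prove the formula for every $m\ge c(\pi)$ such that $n'(\p^m)$ fixes $h$. The vector $v$ is the new vector of $\pi$. It is fixed by the group $\mathbf K_1(\p^m)$ of matrices in $\GL_2(\oo)$ with bottom row congruent to $(0,1)$ modulo $\p^m$.

We have $I(h,v;h',v)=\kappa^2\,V^\vee(\pi)\ov{V'^\vee(\pi)}$. In the proof of Proposition \ref{key}, the variables $b,b'$ are now units. So the range $|u|<q^{2m}$ in \eqref{haar} contributes $\kappa^2$ times the integral in the theorem. In the remaining range we use \eqref{bruhat} to write $g=n(x)a(y)n'(z)$ modulo $Z$, where $u=y/z^2$ and $dg=dx\,dz\dx y/|y|$. Parseval's identity in $x$ shows that this range contributes
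\[
\iint_{|y|\ge q^{2m}|z|^2}\int_{\oo^\times}\int_X(\Pi(n'(z))h)(ybt)\,\ov{V'(t)}\;\ov{(\pi(n'(z))v)(yb)}\dx t\dx b\,\frac{d^\times y}{|y|}\,dz.
\]
If $z\in\p^m$, then $n'(z)$ fixes $h$ and $v$. Then $y$ must be a unit, and the inequality holds automatically. These $z$ contribute $\kappa^2q^{-m}\langle V,V'\rangle$.

If $z\notin\p^m$, choose $s$ with $|sy|=q$ and $\psi(syb)\ne1$. Then $s\in\p$ and $sz,sz^2\in\p^m$, so
\[
n'(-z)n(s)n'(z)=\begin{pmatrix}1+sz&s\\-sz^2&1-sz\end{pmatrix}\in\mathbf K_1(\p^m).
\]
Thus $n(s)$ fixes $\pi(n'(z))v$, which must therefore vanish at $yb$. These $z$ contribute nothing.
\end{proof}

\begin{remark}
In the split case, let $c$ be the least conductor exponent of a twist of the supercuspidal representation $\pi$. By \eqref{jsc}, only $|u|\ge q^c$ occurs in \eqref{defKK}. By \eqref{stable}, $j_{\pi_2}(u)=j_{\omega_2\boxplus1}(u)$ for $|u|\ge U$, where $\omega_2$ is the central character of $\pi_2$ and $U$ depends only on $\pi_2$. So on the set $|1-t|^2\ge Uq^{-c}$, the kernel $K_\pi$ changes only by a constant phase when $\pi_2$ is replaced by the principal series $\omega_2\boxplus1$. For trivial central characters, it is therefore given on this set by the Mellin--Barnes integral of \cite[Theorem 1]{BJN} with $\chi_2=1$.
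\end{remark}

\begin{prop}
Let $\pi=\I(\mu)$ with $\mu$ unitary. Then $K_\pi\ne0$, and for a suitable choice of its phase, all $V\in C_c^\infty(X)$ satisfy
\[
V^\vee(\pi)=\int_{F^\times}\frac{\Omega(\delta u)\mu^{-1}(u)}{|\delta u|_E^{1/4}}\Big(\int_Xj_\Pi(\delta ut)V(t)\dx t\Big)\dx u.
\]
\end{prop}

\begin{proof}
By Lemma \ref{RS}, we can choose the phase so that $T_\pi h=W_{R_\mu h}$, and this map is non-zero. Take $h(bt)=v(b)V(t)$ with $v\in C_c^\infty(F^\times)$ and $v(1)=1$. By \eqref{jacquet},
\[
V^\vee(\pi)=\int_F\psi(-x)\int_{F^\times}(\Pi(wn(x))h)(\delta u)\,\mu^{-1}(u)|\delta u|_E^{-1/4}\dx u\,dx.
\]
The function $h$ vanishes on $\delta F^\times$. So by \eqref{bruhat} and \eqref{whit}, the inner integral with absolute values inserted is
\[
\ll|x|^{-1}\mathcal S\big(\Pi(n'(1/x))h-h\big)\ll|x|^{-3/2}
\]
for $|x|\geq1$. We may thus integrate over $x$ first, and \eqref{kernelw} with Fourier inversion gives the formula.
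\end{proof}

\section{Global results}

As in \cite{BH,BJN}, we expand a product of cusp forms spectrally. Here the product becomes the restriction of a cusp form from $\GL_2(\A_E)$ to $\GL_2(\A)$.

\subsection{Notation and measures}
Let $G=\GL_2$ and $[G]=Z(\A)G(F)\backslash G(\A)$. The product of the measures \eqref{haar} is the Tamagawa measure. On $\A^\times$, the Tamagawa measure is $\zeta_F^{(S),*}(1)^{-1}$ times the product of the measures $d^\times y$ for $\p\in S$ and the measures with $\vol(\oo_\p^\times)=1$ for $\p\notin S$. The same holds over $E$.

For $h\in\Pi_S$, let $\varphi_h\in\Pi$ be the form whose Whittaker function is normalized spherical outside $S$ and corresponds to $h$ inside $S$. Define $\phi_v\in\pi$ for $v\in\pi_S$ in the same way. For $\p\notin S$ and unramified $\chi$, summing the spherical Whittaker function gives the familiar identity
\begin{equation}\label{asai}
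\sum_{n\ge0}W_{\Pi_\p}(a(\varpi^n))\chi(\varpi)^n=\frac{L(1,\As\Pi_\p\otimes\chi)}{L(2,\omega_\p\chi^2)}.
\end{equation}

\subsection{Spectral decomposition}\label{spectral}
We use the normalizations of \cite[\S\S3.2--3.3]{BJN}; see \cite[\S2.2]{MV} for general central characters. For cuspidal $\pi$, let $\|\phi\|_\pi^2=\half\int_{[G]}|\phi|^2$, and give $\pi$ mass $\half$. For $\pi=\I(\mu)$, where $\mu$ runs over unitary Hecke characters, let $d\pi=\half\,d\mu$ and $\|\Eis(f)\|_\pi^2=\int_{B(\A)\backslash G(\A)}|f|^2$, with $B$ the Borel subgroup. We discard the null set $\mu^2=\omega$. In both cases,
\begin{equation}\label{norm}
\|\phi_v\|_\pi^2=\frac{L^{(S),*}(1,\pi,\Ad)}{\zeta_F^{(S)}(2)}\,\|v\|^2.
\end{equation}

Let $\Psi$ be the restriction of $\varphi_h$ to $G(\A)$. It decays rapidly on $[G]$, with all its derivatives. Hence
\begin{equation}\label{spec}
\Psi=\Psi^0+\int_{\mathcal A_S}\Psi_\pi\,d\pi,
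\end{equation}
absolutely and locally uniformly. Here $\Psi^0$ is a finite linear combination of characters $\xi\circ\det$ with $\xi^2=\omega$, and $\Psi_\pi\in\pi$ is determined by $\langle\Psi_\pi,\phi\rangle_\pi=\int_{[G]}\Psi\bar\phi$.

Let a subscript $N$ denote the constant term. We shall use the standard estimates
\begin{equation}\label{est}
\begin{split}
\int_{\mathcal A_S}|\Psi_{\pi,N}(a(y))|\,d\pi&\ll|y|^{1/2}\qquad(y\in\A^\times),\\
\int_{\mathcal A_S}|(\Psi_\pi-\Psi_{\pi,N})(a(y))|\,d\pi&\ll_A|y|^{-A}\qquad(|y|\ge1);
\end{split}
\end{equation}
compare \cite[\S8.8]{Ne}. To see them, note that the argument for \eqref{decay}, with Weyl's law, gives $\int C(\pi)^A\|\D^d\Psi_\pi\|_\pi\,d\pi<\infty$ for all $A$ and $d$, where $\D=\prod_{\p\in S}\D_\p$. The constant term of $\Eis(f)$ is the sum of $f$ and its image under a unitary intertwining operator, so the Sobolev inequality on the maximal compact subgroup gives the first bound. The second follows from the Whittaker expansion, \eqref{whit}, \eqref{norm} and $L^{(S),*}(1,\pi,\Ad)\gg C(\pi)^{-O(1)}$.

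\subsection{Triple product formulae}

\begin{lemma}\label{triple}
For each $\pi\in\mathcal A_S$ there is a constant $c_\pi$ satisfying \eqref{cpi} such that $\Psi_\pi=c_\pi\phi_{T_\pi h}$ for all $h\in\Pi_S$, where $T_\pi=\bigotimes_{\p\in S}T_{\pi_\p}$.
\end{lemma}

\begin{proof}
We show that
\begin{equation}\label{period}
\Big|\int_{[G]}\varphi_h\ov{\phi_v}\Big|^2=\frac{L^{(S)}(\half,\As\Pi\otimes\bar\pi)}{\zeta_F^{(S)}(2)^2}\,|\langle T_\pi h,v\rangle|^2.
\end{equation}
This suffices. If $T_\pi=0$, then \eqref{period} gives $\Psi_\pi=0$, and any $c_\pi$ will do. Otherwise the period is a constant multiple of $\langle T_\pi h,v\rangle$ by multiplicity one. The modulus of the constant is given by \eqref{period}, and dividing by the constant in \eqref{norm} gives \eqref{cpi}.

Let $\pi$ be cuspidal, and let $e=2$ in the split case and $e=1$ in the field case. Ichino's formula \cite[Theorem 1.1]{Ic} for the cubic algebra $E\times F$ states that
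\[
\frac{|\int_{[G]}\varphi_h\ov{\phi_v}|^2}{\|\varphi_h\|^2\|\phi_v\|^2}=\frac{\zeta_E^{(S)}(2)}{2^{e+1}\zeta_F^{(S)}(2)}\cdot\frac{L^{(S)}(\half,\As\Pi\otimes\bar\pi)}{L^{(S)}(1,\Pi,\Ad)L^{(S)}(1,\pi,\Ad)}\cdot\frac{I_S(h,v;h,v)}{\|h\|^2\|v\|^2}.
\]
The norms on the left are Petersson norms for the Tamagawa measures. The factor $\zeta_F^{(S)}(2)^{-1}$ is the volume of $\prod_{\p\notin S}\PGL_2(\oo_\p)$. By \eqref{norm} over $E$ and over $F$,
\[
\|\varphi_h\|^2=\frac{2^eL^{(S)}(1,\Pi,\Ad)}{\zeta_E^{(S)}(2)}\|h\|^2,\qquad\|\phi_v\|^2=\frac{2L^{(S)}(1,\pi,\Ad)}{\zeta_F^{(S)}(2)}\|v\|^2.
\]
Theorem \ref{thm1} gives $I_S(h,v;h,v)=|\langle T_\pi h,v\rangle|^2$, and \eqref{period} follows.

Let $\pi=\I(\mu)$ and $\phi_v=\Eis(f)$, with $f$ normalized spherical outside $S$. Then $v=W_{f_S}/L^{(S)}(1,\omega^{-1}\mu^2)$. The Whittaker expansion of $\varphi_h$ gives
\begin{equation}\label{constterm}
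\Psi_N(g)=\sum_{u\in F^\times}W_{\varphi_h}(a(\delta u)g).
\end{equation}
We unfold the Eisenstein series in its range of convergence and continue analytically. By \eqref{asai} and the product formula for $\delta$,
\begin{align*}
\int_{[G]}\varphi_h\ov{\Eis(f)}&=\int_{Z(\A)N(\A)\backslash G(\A)}W_{\varphi_h}(a(\delta)g)\ov{f(g)}\,dg\\
&=\frac{L^{(S)}(\half,\As\Pi\otimes\mu^{-1})}{\zeta_F^{(S)}(2)\,L^{(S)}(1,\omega\mu^{-2})}\,(R_\mu h,f_S).
\end{align*}
Lemma \ref{RS} and Theorem \ref{thm1} give $|(R_\mu h,f_S)|=|\langle T_\pi h,W_{f_S}\rangle|$. Finally, $\As\bar\Pi=\As\Pi\otimes\omega^{-1}$, so $|L^{(S)}(\half,\As\Pi\otimes\mu^{-1})|^2=L^{(S)}(\half,\As\Pi\otimes\bar\pi)$. This proves \eqref{period}.
\end{proof}

\subsection{Shifted convolution sums: Proof of Theorem \ref{thm3}}
Consider
\[
\int_{F\backslash\A}\Psi(n(x))\psi(-bx)\,dx.
\]
The Whittaker expansion $\Psi(n(x))=\sum_{\nu\in E^\times}W_\Pi^{(S)}(\nu)h(\nu)\psi(x\Tr\nu)$ converges absolutely, and shows that this integral is the left side of the theorem. Now insert \eqref{spec} instead. The term $\Psi^0$ contributes nothing because $b\ne0$. By Lemma \ref{triple}, $\Psi_\pi$ contributes $c_\pi W_\pi^{(S)}(b)\,h^\vee(\pi,b)$. \qed

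\subsection{Moments of $L$-functions: Proof of Theorem \ref{thm4}}
Unlabelled integrals in this subsection are over $y\in F^\times\backslash\A^\times$. As in \cite{BJN,Ne}, we compute
\[
P(\chi)=\int\Psi(a(y))\chi(y)\dx y
\]
in two ways. The function $y\mapsto\varphi_h(a(y))$ is a Schwartz function on $E^\times\backslash\A_E^\times$. Poisson summation for the subgroup $F^\times\backslash\A^\times$, followed by the unfolding of the Hecke integral, gives
\begin{equation}\label{poisson}
P(\chi)=\frac1{\zeta_E^{(S),*}(1)}\int_{\mathcal X_S(\chi)}L^{(S)}(\half,\Pi\otimes\eta)\,\tilde h(\eta)\,d\eta.
\end{equation}

For an automorphic function $\Phi$ with central character $\omega$, put
\begin{gather*}
\Phi^+(y)=\Phi_N(a(y)),\qquad\Phi^-(y)=\omega(y)\Phi_N(a(1/y)w),\\
\Phi^\circ(y)=\Phi(a(y))-\Phi^+(y)-\Phi^-(y).
\end{gather*}
We have $\Phi(a(y))=\omega(y)\Phi(a(1/y)w)$. So \eqref{est}, applied to $\Psi$ and to its right translate by $w$, gives
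\begin{equation}\label{circ}
\int_{\mathcal A_S}|\Psi_\pi^\circ(y)|\,d\pi\ll\min(|y|,|y|^{-1})^{1/2}.
\end{equation}

We first evaluate $\int\Psi_\pi^\circ\chi$. For large $\Re(\chi)$, unfolding and Lemma \ref{triple} give
\begin{equation}\label{hecke}
\int\big(\Psi_\pi(a(y))-\Psi_\pi^+(y)\big)\chi(y)\dx y=\frac{c_\pi\,L^{(S)}(\half,\pi\otimes\chi)\,h^\sharp(\pi,\chi)}{\zeta_F^{(S),*}(1)}.
\end{equation}
The left side equals
\[
\int_{|y|\ge1}(\Psi_\pi^\circ+\Psi_\pi^-)\chi+\int_{|y|<1}\Psi_\pi^\circ\chi+\int_{|y|<1}\Psi_\pi^-\chi.
\]
The first two integrals converge for $\Re(\chi)>-\half$. The function $\Psi_\pi^-$ is a linear combination of characters of real part $-\half$. Hence the third integral continues meromorphically, and equals $-\int_{|y|\ge1}\Psi_\pi^-\chi$ for $\Re(\chi)<\half$. So near $\Re(\chi)=0$, the right side of \eqref{hecke} equals $\int\Psi_\pi^\circ\chi$.

We now integrate over $\pi$, which \eqref{circ} permits. Write $\Psi^0(y)$ for $\Psi^0(a(y))$. Both $(\Psi^0)^+$ and $(\Psi^0)^-$ equal $\Psi^0$, so \eqref{spec} gives $\int\Psi_\pi^\circ\,d\pi=\Psi^\circ+\Psi^0$. Therefore
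\begin{multline}\label{last}
\int_{\mathcal A_S}\Big(\int\Psi_\pi^\circ\chi\Big)d\pi\\
=P(\chi)-\int(\Psi^+-\mathbf 1_{|y|<1}\Psi^0)\chi-\int(\Psi^--\mathbf 1_{|y|\ge1}\Psi^0)\chi.
\end{multline}
By \eqref{est} we have $\Psi^+-\Psi^0\ll|y|^{1/2}$, and $\Psi^+$ decays rapidly as $|y|\to\infty$. The same holds for $\Psi^-$ with $|y|$ inverted. So the last two integrals are holomorphic for $|\Re(\chi)|<\half$.

By \eqref{constterm} and \eqref{asai}, these two integrals are the continuations, from large positive and large negative $\Re(\chi)$ respectively, of
\[
\frac{M(h,\chi)}{\zeta_F^{(S),*}(1)}-\int_{|y|<1}\Psi^0\chi\qquad\text{and}\qquad\frac{M(\Pi(w)h,\omega^{-1}\chi^{-1})}{\zeta_F^{(S),*}(1)}-\int_{|y|\ge1}\Psi^0\chi.
\]
Since $\Psi^0$ is a linear combination of characters, the continuations of the two integrals of $\Psi^0\chi$ add up to zero. In particular, the sum of the two main terms is holomorphic near $\Re(\chi)=0$. Inserting \eqref{poisson} and \eqref{hecke} into \eqref{last} and multiplying by $\zeta_F^{(S),*}(1)$ proves the theorem. \qed

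\section{Appendix}

We compute the kernel for three supercuspidal representations in one example. Let $F=\mathbb Q_3$ with $\psi$ unramified. Let $\sigma$ be the unique supercuspidal representation of $\PGL_2(F)$ with conductor exponent $2$. It is compactly induced from the two-dimensional representation of $\PGL_2(\mathbb F_3)\cong S_4$, so its formal degree is $2/(1-3^{-2})=9/4$. Take $\Pi=\sigma\boxtimes\sigma$ and $\pi=\sigma$.

Let $\varepsilon=\pm1$ be the root number of $\sigma$. By uniqueness, $\sigma$ is isomorphic to its twist by a ramified quadratic character. More ramified twists have conductor exponent at least $4$. So \eqref{jsc} gives
\[
j_\sigma(u)=3\varepsilon\,\mathbf 1_{1+3\mathbb Z_3}(9u)\qquad\text{for }|u|<3^4.
\]
Identify $X$ with $F\setminus\{0,1\}$, and let $V$ be the indicator function of $-1+3\mathbb Z_3$, so that $\|V\|^2=\frac13$. The vector $h$ in the proof of Theorem \ref{thm5}(2) is $\sum_\pm\mathbf 1_{\pm1+3\mathbb Z_3}\otimes\mathbf 1_{\pm1+3\mathbb Z_3}$. By the local functional equation, $\Pi(w)h$ is supported on $|y_1|=|y_2|=9$. So $n'(9\mathbb Z_3)$ fixes $h$, and we may take $m=2$. On the support of $V\otimes V$, both $tt'$ and $(1-t)(1-t')$ are congruent to $1$ modulo $3$. Theorem \ref{thm5}(2) gives
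\[
|V^\vee(\sigma)|^2=\frac19\cdot\frac13+\frac{(3\varepsilon)^3\vol(1+3\mathbb Z_3)}{9}\cdot\Big(\frac13\Big)^2=\frac1{27}+\frac\varepsilon9.
\]
Positivity forces $\varepsilon=1$, so $|V^\vee(\sigma)|^2=\frac4{27}$. On the other hand, Theorem \ref{thm2}(2) says that $\|K_\sigma\|^2$ is the inverse of the formal degree, so $\|K_\sigma\|^2\|V\|^2=\frac49\cdot\frac13=\frac4{27}$. Equality holds in the Cauchy--Schwarz inequality, and up to a phase,
\[
K_\sigma=\frac2{\sqrt3}\,\mathbf 1_{-1+3\mathbb Z_3}.
\]

\end{document}
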